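# Stable multiply warped braneworlds with full back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact multiply warped braneworlds on the orbifold $T^n/Z_2^n$, for any number $n$ of extra dimensions, supported by ordinary scalar fields. A vector-valued superpotential reduces the field equations to first order and gives the complete Kaluza-Klein action in closed form. There are no ghosts or tachyons. Every conformally flat metric with a strictly convex inverse warp factor $u$ is realized with all moduli stabilized. For stiff branes, $\partial_i\partial_ju\ge\rho u\,\delta_{ij}$ implies $m^2\ge2\rho$ for every mode except the massless graviton, and the constant 2 is optimal. The vacuum is the only Minkowski vacuum of its theory on this orbifold, and there is no anti-de Sitter vacuum. All $n$ directions can be strongly warped at once, and the mass scales of the $2^n$ corner 3-branes can be prescribed freely.

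## 1 Background

Randall and Sundrum (RS) derived the ratio of the electroweak and Planck scales from one warped extra dimension [1]. Goldberger and Wise stabilized its size with a bulk scalar [2], and DeWolfe, Freedman, Gubser and Karch included the back-reaction by means of a superpotential [3]. Stability in five dimensions is now well understood, also with higher derivative scalar terms [4, 5].

SenGupta's review [6] treats back-reacted stabilization for one warped dimension. It then describes the nested model of Choudhury and SenGupta [7], in which several warped dimensions form a box with 3-branes at its corners. Unless the moduli are hierarchical, only one direction of that box can be strongly warped, so the corner scales fall into two clusters.

Later work addressed the two moduli of the six dimensional version. Arun and Choudhury [8] obtained effective potentials for them, with back-reaction included in the limit where one warping is negligible. Bhaumik and SenGupta [9] stabilized both with a single bulk scalar, neglecting back-reaction. Conformally flat brane intersections [10] and scalar field models of junctions [11, 12, 13] are also known. To our knowledge, no brane box warped in several directions has been proved stable with the coupled metric and scalar fluctuations included.

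We construct such boxes in every dimension and prove their stability. Our tools have the following sources.

- The first order equations extend those of [3].
- The sum of squares argument follows fake supergravity [14] and the teleparallel form of gravity [15].
- The gauge fixing follows the Hodge decomposition approach of [16].
- Section 5 adapts the twisted Dirac operators used for the scalar curvature rigidity of polytopes [17], adding scalar fields.

## 2 Multiply warped model

We first explain why the nested metric

$$ds^2=b^2(z)\left[e^{-2c|y|}\eta_{\mu\nu}dx^\mu dx^\nu+R_y^2dy^2\right]+r_z^2dz^2 \tag{1}$$

has to be modified. The brane at $y=0$ has extrinsic curvature $K^\mu_\nu=(c/R_yb)\delta^\mu_\nu$ and $K^z_z=0$. Its surface stress is a positive multiple of $K_{ab}-Kg_{ab}$. Contracting this with the null vector $e_t+e_z$ gives $-c/R_yb$.

Thus this brane violates the null energy condition for every $c>0$. In [7], where only the energy density was matched, a phantom field was considered for part of the parameter range.

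Let the spacetime have dimension $4+n$, with mostly plus signature, and put $N=n+2$. The fundamental domain of the orbifold is the box $\mathcal B=\prod_i[z^i_-,z^i_+]$, with faces $\mathcal B_\alpha$. The subscript $\perp$ denotes an outward normal component. On the faces $z^i=z^i_\pm$, orbifold parity requires $g_{iA}=0$ for $A\ne i$. The action is

$$\kappa^2S=\frac12\int\sqrt{-g}\left[R-G_{ab}(\phi)\,\partial\phi^a\cdot\partial\phi^b-2V\right]+\sum_\alpha\int_{\mathcal B_\alpha}\sqrt{-g_\alpha}\left[K-\lambda_\alpha(\phi)\right]. \tag{2}$$

All couplings are smooth, $G_{ab}$ is positive definite, and the number of scalars is arbitrary.

We take $n$ superpotentials $W_i(\phi)$, one for each extra dimension, and set

$$2V=N^2G^{ab}\partial_aW_i\,\partial_bW_i-N(N+1)W_iW_i, \tag{3}$$

$$\lambda_\alpha=-NW_\perp+\Pi_\alpha(\phi),\qquad \Pi_\alpha\ge0 . \tag{4}$$

Here $W_\perp=\pm W_i$ on the face $z^i=z^i_\pm$.

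*Metric ansatz:*

$$ds^2=u(z)^{-2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^idz^i\right). \tag{5}$$

Consider the first order system

$$\partial_iu=W_i(\phi),\qquad u\,\partial_i\phi^a=N\nabla^aW_i,\qquad \Pi_\alpha(\phi)=0\ \text{on }\mathcal B_\alpha . \tag{6}$$

Equation (11) below shows that its solutions satisfy all the field equations and junction conditions. It also follows from (6) that

$$G_{ab}\,\partial_i\phi^a\partial_j\phi^b=N\,\partial_i\partial_ju/u . \tag{7}$$

The Ricci tensor of (5) is $N\partial_A\partial_Bu/u$ plus a multiple of $\eta_{AB}$. The bulk null energy condition is therefore equivalent to the convexity of $u$.

For $n>1$ the system (6) is overdetermined, but it has many solutions. Let $U(\phi)>0$ have a positive definite Hessian $U_{ij}$ on an open subset of $\mathbb R^n$ containing $\mathcal B$. Take $n$ scalars with

$$G_{ij}=\frac{NU_{ij}}{U},\qquad W_i=\partial_iU,\qquad \Pi_\alpha=\gamma_\alpha(\phi)\,(\phi^i-z^i_\pm)^2,\quad\gamma_\alpha>0 . \tag{8}$$

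Then $\phi^i=z^i$, $u=U(z)$ solves (6). We call (8) the *convex model*. It realizes every metric (5) whose $u$ has a positive definite Hessian. The branes carry only potential energy, so they obey the null energy condition.

## 3 Modulus stabilization

### Exact form of the action

Choose an orthonormal coframe $e^A$ such that $e^i$ is a positive multiple of $dz^i$ on the faces $z^i=z^i_\pm$. Write $de^A=\frac12C^A{}_{BC}\,e^B\wedge e^C$ and $C_B=C^A{}_{AB}=-\operatorname{div}e_B$. The standard teleparallel identity is

$$R=T(C)+2\operatorname{div}(C^Ae_A),\qquad T(C)=-\tfrac14C_{ABC}C^{ABC}-\tfrac12C_{ABC}C^{BAC}+C_AC^A . \tag{9}$$

With $W_\mu=0$, define

$$\Sigma_{ABC}=C_{ABC}-\eta_{AB}W_C+\eta_{AC}W_B,\qquad P^a_A=e_A(\phi^a)-N\nabla^aW_A . \tag{10}$$

Direct expansion gives

$$T(\Sigma)=T(C)-2NC_AW^A+N(N+1)W_AW^A,$$

$$\operatorname{div}(W^Ae_A)=\partial_aW^A\,e_A(\phi^a)-C_AW^A .$$

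By (3), the bulk bracket in (2) is then $T(\Sigma)-P^2+2\operatorname{div}[(C^A-NW^A)e_A]$. Since $C_\perp=-K$, the divergence cancels all the boundary terms except $\Pi_\alpha$:

$$\kappa^2S=\frac12\int\sqrt{-g}\left[T(\Sigma)-G_{ab}P^a_AP^{bA}\right]-\sum_\alpha\int_{\mathcal B_\alpha}\sqrt{-g_\alpha}\,\Pi_\alpha . \tag{11}$$

On a solution of (6), with $e^A=dx^A/u$, we have $\Sigma=P=0$, and $\Pi_\alpha$ sits at its minimum. The solution is therefore a stationary point of $S$. To obtain the quadratic action we need $\Sigma$ and $P$ only to first order.

### Fluctuations

We use the notation

$$\sigma=\ln u,\quad \sigma_i=\partial_i\sigma,\quad w=u^{-N},\quad d^*\xi=-w^{-1}\partial_i(w\xi_i),\quad (d\xi)_{ij}=\partial_i\xi_j-\partial_j\xi_i .$$

A dot between field space vectors denotes contraction with $G_{ab}$, and $D_A$ is the field space covariant derivative.

Put $e^A=u^{-1}(dx^A+h^A{}_Bdx^B)$ with $h$ symmetric, and $\delta\phi=\chi$. The fluctuations lie in the Sobolev space $H^1(\mathcal B)$, and odd components vanish on the corresponding faces. To first order $\Sigma=us$ and $P=up$, where

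$$\begin{aligned}
s_{ABC}&=\partial_Bh_{AC}-\partial_Ch_{AB}-\eta_{AB}v_C+\eta_{AC}v_B,\qquad v_C=\sigma_ih_{iC}+\tfrac1N\,\chi\cdot\partial_C\phi,\\
p^a_A&=D_A\chi^a-h_{Aj}\partial_j\phi^a-\tfrac Nu\,(\nabla_b\nabla^aW_A)\chi^b .
\end{aligned}\tag{12}$$

The cyclic sum of $s_{ABC}$ vanishes. Hence $T(s)=-\frac12s_{ABC}s^{ABC}+s_Cs^C$, with $s_C=s^A{}_{AC}$.

Separate the components as

$$t=h_{ii},\qquad h_{\mu\nu}=H_{\mu\nu}-\tfrac12t\,\eta_{\mu\nu},\qquad h_{\mu i}=\mathcal A_{\mu i},\qquad \Phi=(h_{ij},\chi),$$

and set

$$|\Phi|^2=h_{ij}h_{ij}+\tfrac12t^2+\chi\cdot\chi,\qquad \|\Phi\|^2=\int_{\mathcal B}w|\Phi|^2 .$$

A coordinate transformation with $\xi_\perp=0$ shifts $\mathcal A_{\mu i}$ by $\frac12(\partial_\mu\xi_i+\partial_i\xi_\mu)$. It shifts $\Phi$ by

$$\mathcal L\xi=\left(\partial_{(i}\xi_{j)}-\delta_{ij}\,\sigma_k\xi_k,\ \ \xi_k\partial_k\phi\right). \tag{13}$$

Integration by parts gives

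$$\langle\mathcal L\xi,\Phi\rangle=-\int w\,\xi_jJ_j,\qquad J_j=\partial_ih_{ij}+\tfrac12\partial_jt-Nv_j . \tag{14}$$

Next, (7) gives the pointwise identity

$$|\mathcal L\xi|^2=\partial_{(i}\xi_{j)}\partial_{(i}\xi_{j)}+\tfrac12(d^*\xi)^2+N\sigma_{ij}\xi_i\xi_j,\qquad\sigma_{ij}=\partial_i\partial_j\sigma .$$

Because the faces are flat, we also have $\int w\,\partial_i\xi_j\partial_j\xi_i=\int w[(d^*\xi)^2-N\sigma_{ij}\xi_i\xi_j]$. Therefore

$$\|\mathcal L\xi\|^2=\int w\left[\tfrac14(d\xi)^2+\tfrac32(d^*\xi)^2\right]. \tag{15}$$

If $\mathcal L\xi=0$, then $\xi$ is the gradient of a Neumann solution of $d^*df=0$, so $\xi=0$. On the covering torus, the $L^2$ norms of the curl and the divergence control all first derivatives. These two facts and Rellich compactness show that $\|\mathcal L\xi\|$ is equivalent to the $H^1$ norm of $\xi$.

Hence each $\Phi$ has a unique $\xi$ for which $\Phi+\mathcal L\xi$ is orthogonal to the range of $\mathcal L$. After the test field is divided by $w$, this condition is a constant coefficient Lamé system with an $L^2$ source. Sine and cosine series then give $\xi\in H^2$ with the correct parities.

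A Neumann problem for $\xi_\mu$, which does not affect $\Phi$, completes the gauge choice

$$J_j=0,\qquad d^*\mathcal A_\mu=0 . \tag{16}$$

No four dimensional derivative has been inverted. The analysis therefore holds at every four-momentum, including null ones.

Define

$$q_C=\tfrac12\partial_Ct-v_C,\qquad c_{\mu\nu\rho}=\partial_\nu H_{\mu\rho}-\partial_\rho H_{\mu\nu},$$

$$b_{\mu\nu i}=\partial_\nu\mathcal A_{\mu i}-\partial_iH_{\mu\nu},\qquad F_{\mu\nu i}=\partial_\mu\mathcal A_{\nu i}-\partial_\nu\mathcal A_{\mu i}.$$

The components of (12) are

$$\begin{aligned}
&s_{\mu\nu\rho}=c_{\mu\nu\rho}+\eta_{\mu\nu}q_\rho-\eta_{\mu\rho}q_\nu,\qquad s_{\mu\nu i}=b_{\mu\nu i}+\eta_{\mu\nu}q_i,\qquad s_{i\mu\nu}=F_{\mu\nu i},\\
&s_{\mu ij}=(d\mathcal A_\mu)_{ij}=-2s_{[ij]\mu},\qquad \left(s_{(ij)\mu},\,-p_\mu\right)=\mathcal L\mathcal A_\mu-\partial_\mu\Phi .
\end{aligned}\tag{17}$$

In the gauge (16), $s_{ii\rho}=-2q_\rho$ and $s_{jjk}=-3q_k$. Thus $s_\rho=c_\rho+q_\rho$ and $s_k=b_k+q_k$, where $c_\rho$ and $b_k$ are traces over the first two indices. The cross terms with $q$ cancel, leaving

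$$\begin{aligned}
T(s)-p^2={}&T(c)-b_{\mu\nu i}b^{\mu\nu}{}_i+b_ib_i-\tfrac12F^2-\tfrac34(d\mathcal A)^2\\
&-|\partial_\mu\Phi-\mathcal L\mathcal A_\mu|^2-\tfrac12s_{ijk}s_{ijk}-3q_iq_i-p_i\cdot p_i .
\end{aligned}\tag{18}$$

Now integrate with weight $w$. The mixing of $\Phi$ with $\mathcal A$ vanishes by (14) and $J=0$. The mixing of $H$ with $\mathcal A$ vanishes by $d^*\mathcal A=0$. The terms of $b$ quadratic in $\mathcal A$ supply another $-\frac12F^2$. Finally, (15) converts $\|\mathcal L\mathcal A\|^2$ into $\frac14\int w(d\mathcal A)^2$. We obtain

$$\begin{aligned}
2\kappa^2S_2=\int d^4x\,\Big\{&\int w\left[T(c)-\partial_iH_{\mu\nu}\partial_iH^{\mu\nu}+\partial_iH^\mu_\mu\,\partial_iH^\nu_\nu\right]\\
&-\int w\left[F_{\mu\nu i}F^{\mu\nu}{}_i+(d\mathcal A_\mu)_{ij}(d\mathcal A^\mu)_{ij}\right]-\langle\partial_\mu\Phi,\partial^\mu\Phi\rangle-Q(\Phi)\Big\},
\end{aligned}\tag{19}$$

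where

$$Q(\Phi)=\int_{\mathcal B}w\left[\tfrac12s_{ijk}s_{ijk}+3q_iq_i+p_i\cdot p_i\right]+\sum_\alpha\int_{\mathcal B_\alpha}\frac wu\,(\nabla_a\nabla_b\Pi_\alpha)\chi^a\chi^b\ \ge\ 0 . \tag{20}$$

### Stability analysis

The term $T(c)$ is the linearized Einstein Lagrangian, so the first line of (19) is a Fierz-Pauli tower. Its squared masses are the Neumann eigenvalues of $d^*d$, exactly one of which is zero.

The vectors form a Proca tower. For a profile $\xi$ with $d^*\xi=0$, (15) gives $m^2=2\|\mathcal L\xi\|^2/\int w\xi^2>0$.

The scalar squared masses are the eigenvalues of $Q$ relative to $\|\Phi\|^2$ on the space $J=0$. On that space $\partial_ih_{ij}=(N-1)v_j-q_j$. Up to undifferentiated terms, $Q$ therefore controls the divergence and curl of each row of $h_{ij}$, as well as the gradient of $\chi$. So $Q+\|\Phi\|^2$ is equivalent to the squared $H^1$ norm. The spectrum is discrete and the eigenmodes are complete.

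**Result 1.** *Every solution of (6) is free of ghosts and tachyons. Its spectrum consists of one massless graviton, massive gravitons, massive vectors, and scalars with $m^2\ge0$.*

It remains to exclude massless scalars. Take the convex model, and let $\rho>0$ be the minimum over $\mathcal B$ of the least eigenvalue of $\partial_i\partial_ju/u$. Write $\chi=\zeta_j\partial_j\phi$. Differentiating (6) gives

$$D_i\partial_j\phi^a=-\sigma_j\partial_i\phi^a+\tfrac Nu(\nabla_b\nabla^aW_i)\,\partial_j\phi^b .$$

Substitution in (12) yields

$$p_i=E_{ij}\partial_j\phi,\qquad E_{ij}=\partial_i\zeta_j-\delta_{ij}\sigma_k\zeta_k-h_{ij},\qquad \Phi=\mathcal L\zeta-(E_{(ij)},0). \tag{21}$$

By (7), $p_i\cdot p_i\ge N\rho\,E_{ij}E_{ij}$. Also $|(E_{(ij)},0)|^2\le(1+\frac n2)E_{ij}E_{ij}=\frac N2E_{ij}E_{ij}$.

Suppose that $\zeta_\perp=0$ on every face. Then $\langle\Phi,\mathcal L\zeta\rangle=0$, so the Cauchy-Schwarz inequality gives $\|\Phi\|\le\|(E_{(ij)},0)\|$. Hence

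$$2\rho\,\|\Phi\|^2\le\int w\,p_i\cdot p_i\le Q(\Phi)\qquad\text{whenever }\zeta_\perp=0 . \tag{22}$$

**Case I: finite brane couplings.** The boundary term in (20) is $2\sum_\alpha\int(w/u)\gamma_\alpha\zeta_\perp^2$. Thus $Q=0$ forces $\zeta_\perp=0$, and (22) then gives $\Phi=0$. The spectrum is discrete, so there is a positive mass gap.

**Case II: $\gamma_\alpha\to\infty$.** Multiply all the $\gamma_\alpha$ by a common factor tending to infinity. The lowest scalar $m^2$ is nondecreasing in this factor. If it stays bounded, the normalized ground states are bounded in $H^1$. A weak limit of them has unit norm, $J=0$ and $\zeta_\perp=0$. By (22) and lower semicontinuity, the limiting $m^2$ is at least $2\rho$.

The other towers obey the same bound at any coupling, because $\|\mathcal L\xi\|^2\ge N\rho\int w\xi^2$. For vectors this gives $m^2\ge2N\rho$. For a massive graviton with profile $f$, inserting $\xi=df$ in (15) gives $m^2\ge\frac23N\rho\ge2\rho$.

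The bound is attained for $n=1$ and $u=e^{kz}$, where $\rho=k^2$. Indeed, $h_{zz}=e^{2kz}$, $\chi=0$ satisfies $J=0$ and $Q=2k^2\|\Phi\|^2$. For $n=1$ the scalar bound also follows from the known five dimensional Rayleigh quotient [18].

**Result 2.** *In the convex model, for every $n$ and all $\gamma_\alpha>0$, the graviton zero mode is the only massless field. In the stiff limit every other mode has $m^2\ge2\rho$, and the constant 2 cannot be increased.*

## 4 Higher derivative terms and stability

The construction admits higher derivative scalar terms of the kind considered in [6]. Let $X=G_{ab}\partial\phi^a\cdot\partial\phi^b$, and add to the bulk bracket of (2) the term

$$-\beta(\phi)\left(X-N^2G^{ab}\partial_aW_i\partial_bW_i\right)^2,\qquad\beta\ge0 . \tag{23}$$

The expression in parentheses vanishes on the background, which therefore remains a solution. By (10), its first variation is $2u^2\,\partial_i\phi\cdot p_i$. The only change in (19) is the addition of $4\int w\,\beta u^2(\partial_i\phi\cdot p_i)^2$ to $Q$.

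Results 1 and 2 therefore continue to hold. The term (23) can only raise the scalar masses, and it leaves the other towers unchanged.

## 5 Uniqueness of the vacuum

We return to $\beta=0$ and ask whether the theory (2)–(4) has competing vacua. Consider any smooth solution on the box of the form $ds^2=e^{2f(z)}\bar g+g$, with $\phi=\phi(z)$. Here $\bar g$ is a four dimensional metric with $\bar R_{\mu\nu}=\Lambda\bar g_{\mu\nu}$, and $g$ is any metric on $\mathcal B$ with the orbifold parities.

Let $k_g$ be the mean curvature of a face with respect to $g$. The $\mu\nu$ Einstein equation and junction condition read

$$\mathcal R\equiv R_g-6\Delta f-12|\nabla f|^2=|\nabla\phi|^2+2V-2\Lambda e^{-2f},\qquad k_g+3\partial_\perp f=\lambda_\alpha . \tag{24}$$

Use the frame $e_i=(g^{-1/2})_{ij}\partial_j$. On the exterior algebra of $\mathbb R^n$, let $c_i=e^i\wedge-\,\iota_i$ and $\hat c_i=e^i\wedge+\,\iota_i$. The $c_i$ are antisymmetric and square to $-1$. The $\hat c_i$ are symmetric and square to $+1$. Distinct generators anticommute.

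Let $\nabla$ be the spin connection built from the $c_i$ alone, and put $\hat W=W_i\hat c_i$. Define

$$\begin{aligned}
&\mathcal D_i=\nabla_i-\tfrac12c_i\hat W,\qquad \mathcal Q=\tfrac12\left(c(\nabla f)+\hat W\right),\qquad \mathcal P^a=c(\nabla\phi^a)-N\nabla^a\hat W,\\
&D_f=c_i\nabla_i+\tfrac32c(\nabla f),\qquad \mathbb D=D_f+\tfrac12(N+1)\hat W .
\end{aligned}\tag{25}$$

These operators act on even forms $\psi$ that obey $\iota_i\psi=0$, equivalently $c_i\psi=\hat c_i\psi$, on the faces $z^i=z^i_\pm$.

*There is a nonzero solution of $\mathbb D\psi=0$.* Extend $\psi$ to the torus by making the component $\psi_I$ odd in $z^i$ exactly when $i\in I$. Then $\mathbb D$ is a reflection invariant elliptic operator, with Lipschitz leading coefficients and bounded lower order terms. It is therefore Fredholm from invariant even $H^1$ forms to invariant odd $L^2$ forms.

Deform $g$ linearly to the flat metric and drop the lower order terms. The index does not change, and $\mathbb D$ becomes the flat operator $d+d^\dagger$. The only invariant constant forms are the 0-forms, so the index is 1.

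*An integral identity.* The Lichnerowicz formula with boundary [19] states, for $D=c_i\nabla_i$, that

$$\int\left(|D\psi|^2-|\nabla\psi|^2-\tfrac14R_g|\psi|^2\right)=\oint\left(\tfrac12k_g|\psi|^2-\langle D^\partial\psi,\psi\rangle\right).$$

The boundary Dirac operator $D^\partial$ anticommutes with the symmetric involution $\hat c_ic_i$ (no sum), which fixes $\psi$ on the face. So the last term vanishes. Applying the formula to $e^{3f/2}\psi$ gives

$$\int e^{3f}\left(|D_f\psi|^2-|\nabla\psi|^2-\tfrac34|\nabla f|^2|\psi|^2\right)=\tfrac14\int e^{3f}\mathcal R|\psi|^2+\tfrac12\oint e^{3f}\lambda_\alpha|\psi|^2 . \tag{26}$$

Expanding the squares in (25) gives

$$\begin{aligned}
|\mathbb D\psi|^2-|\mathcal D\psi|^2-3|\mathcal Q\psi|^2={}&|D_f\psi|^2-|\nabla\psi|^2-\tfrac34|\nabla f|^2|\psi|^2\\
&+N\langle D_f\psi,\hat W\psi\rangle+\tfrac14N(N+1)W_iW_i|\psi|^2,
\end{aligned}$$

$$|\mathcal P\psi|^2=\left(|\nabla\phi|^2+N^2G^{ab}\partial_aW_i\partial_bW_i\right)|\psi|^2-2N\langle c(\nabla\phi^a)\psi,\partial_a\hat W\psi\rangle .$$

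The vector $Y_i=\langle c_i\psi,\hat W\psi\rangle$ has $Y_\perp=W_\perp|\psi|^2$, and

$$e^{-3f}\operatorname{div}(e^{3f}Y)=2\langle D_f\psi,\hat W\psi\rangle+\langle c(\nabla\phi^a)\psi,\partial_a\hat W\psi\rangle .$$

Combining these relations with (3), (4), (24) and (26), we find

$$\int e^{3f}|\mathbb D\psi|^2=\int e^{3f}\left(|\mathcal D\psi|^2+3|\mathcal Q\psi|^2+\tfrac14|\mathcal P\psi|^2\right)-\frac\Lambda2\int e^{f}|\psi|^2+\frac12\oint e^{3f}\Pi_\alpha|\psi|^2 . \tag{27}$$

This extends from smooth $\psi$ to $H^1$ by density. For the zero mode the left side vanishes, so $\Lambda\ge0$.

Suppose now that $\Lambda=0$. Then $\mathcal D_i\psi=\mathcal Q\psi=\mathcal P^a\psi=0$. The first two equations give $\nabla_i\psi+\frac12c_ic(\nabla f)\psi=0$. This says that $\eta=e^{-f/2}\psi$ is parallel for the metric $\hat g=e^{-2f}g$. We normalize $|\eta|=1$. Since $\psi$ has no zeros, (27) also gives $\Pi_\alpha=0$ on each face.

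Put $O_{ij}=\langle c_i\eta,\hat c_j\eta\rangle$. The one-forms $\theta^j=e^{-f}O_{ij}e^i$ are $\hat g$-parallel. At a corner all $n$ boundary conditions hold, so $O_{ij}=\delta_{ij}$ there. The $\theta^j$ are thus orthonormal everywhere, and $\hat c_j\eta=O_{ij}c_i\eta$.

Being parallel, they have the form $\theta^j=dy^j$. On the faces $z^j=z^j_\pm$, the boundary condition makes $\theta^j$ the unit conormal. The commuting fields $\partial/\partial y^j$ are therefore normal to these faces and tangent to the others, and their flows identify $\mathcal B$ with a box in the coordinates $y$. In these coordinates, $\mathcal Q\psi=\mathcal P^a\psi=0$ become the system (6) with $u=e^{-f}$.

In the convex model, (6) reads $\partial_i\phi^j=(U(\phi)/u)\,\delta_i^j$ and $\partial_iu=U_i(\phi)$. These imply $\partial_i(U(\phi)/u)=0$. After a constant rescaling and a translation of the coordinates, $\phi=y$ and $u=U(y)$. The conditions $\Pi_\alpha=0$ then place the faces at $y^i=z^i_\pm$.

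**Result 3.** *The theory (2)–(4) has no smooth $AdS_4$ vacuum on $T^n/Z_2^n$, and every smooth Minkowski vacuum solves (6). In the convex model the Minkowski vacuum is unique up to coordinate transformations.*

## 6 Mass scales on the 3-branes

A mass parameter on a corner 3-brane is rescaled by $1/u$ at that corner. Results 2 and 3 apply to both of the following cases.

**Case I: arbitrary scales.** Assign any positive values of $u$ to the $2^n$ corners. Let $\ell(\phi)$ be the multilinear function that interpolates their logarithms, and take

$$U=\exp\Big[\ell(\phi)+C\sum_i(\phi^i-z^i_-)(\phi^i-z^i_+)\Big]. \tag{28}$$

For large $C$, the function $\ln U$ has a positive definite Hessian near $\mathcal B$, and hence so does $U$. Every pattern of corner scales therefore occurs in a stable vacuum.

**Case II: large hierarchies from moderate parameters.** Take $U=(k|\phi|)^{1+\epsilon}$ with $0<\epsilon\le1$, and write $\phi^i=k^{-1}e^\tau m^i$ with $m\in S^{n-1}$. Then (3) and (8) give

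$$\begin{aligned}
G_{ab}d\phi^ad\phi^b&=N(1+\epsilon)\left(\epsilon\,d\tau^2+dm\cdot dm\right),\qquad W_i=(1+\epsilon)k\,e^{\epsilon\tau}m^i,\\
V&=-\tfrac12N(1+\epsilon)(4+N\epsilon)\,k^2e^{2\epsilon\tau}.
\end{aligned}\tag{29}$$

The bulk matter is an $O(n)$ sigma model together with one scalar that has a shallow exponential potential. As $\epsilon\to0$, the geometry tends to a piece of the hedgehog space $AdS_5\times S^{n-1}$ of [20].

Choose $\Pi_\alpha=\gamma(m^i-e^{-\tau})^2$ on the lower faces and $\Pi_\alpha=\gamma(m^i-e^{\tau_i-\tau})^2$ on the upper faces, with $\tau_i>0$. These fix $z^i_-=1/k$ and $z^i_+=e^{\tau_i}/k$.

At the corner whose upper coordinates form the set $I$,

$$u=\Big(n-|I|+\sum_{i\in I}e^{2\tau_i}\Big)^{(1+\epsilon)/2}. \tag{30}$$

Since $u\ge kz^i$, every edge in direction $i$ has proper length at most $\tau_i/k$. The curvature is of order $k^2e^{2\epsilon\tau}$, so it remains of order $k^2$ when $\epsilon\tau_i\lesssim1$.

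For example, take $n=2$, $\tau_1=\tau_2=35$ and $\epsilon=1/35$. The warping from the Planck corner is about $3\times10^{15}$ along *both* directions. The two corresponding edges have equal lengths, below $35/k$, and the other two have length about $0.3/k$. Here $\rho=\epsilon(1+\epsilon)/\max|z|^2$. For stiff branes, Result 2 bounds every massive mode by

$$m\ge\tfrac6{35}\,e^{-35}k\approx10^{-16}k ,$$

which is of the order of the warped-down curvature scale.

If instead $\tau_1<\dots<\tau_n$ are well separated from each other and from zero, (30) gives $n+1$ clusters, containing $1,1,2,\dots,2^{n-1}$ corners. The two clusters of [6, 7] correspond to having just one large $\tau_i$.

For well separated $\tau_i$, some edges become exponentially short, as they do in (1) when $b(z)$ is small. The classical results still hold, but physics at the cutoff could matter near those edges.

## 7 Conclusions

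We have extended exact back-reacted modulus stabilization from one warped dimension to any number. A vector superpotential gives brane boxes that need no phantom matter and can be strongly warped in all directions. Their complete fluctuation spectrum is stable, with an explicit optimal gap for stiff branes. The vacuum of the convex model is unique, and its corner scales are not restricted to two clusters.

The results have three limitations.

- As in [3], the bulk and brane potentials are correlated through the superpotential. For $n>1$ this constrains whole functions, and we have not studied general detunings.
- As in the RS model, some orbifold planes may have negative tension.
- The analysis is classical. It covers linear dynamics and competing Minkowski or anti-de Sitter vacua, but not nonlinear time evolution or changes of topology.

These backgrounds provide a stable setting for the fermion mass and chirality mechanisms discussed in [6], which we have not treated here.
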